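\documentclass[hidelinks,onefignum,onetabnum]{siamart220329}

\usepackage{amssymb,amsfonts}
\usepackage{algorithm,algpseudocode}
\newsiamremark{remark}{Remark}

\def\R{{\mathbb R}}
\def\D{{\rm d}}
\def\I{{\rm i}}
\def\E{{\rm e}}
\def\bfn{{\bf n}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\avg}{avg}

\title{Potentials of orthogonal polynomials on simplices and boxes can be computed in optimal complexity with logarithmic precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Olver showed that the Newtonian potentials of Legendre polynomials on a square can be generated by a recurrence, but observed round-off errors that grow exponentially with the degree. We remove both the restriction to the square and the exponential loss of accuracy. On simplices, boxes and products of simplices, of any dimension and codimension, the logarithmic and power law potentials of orthogonal polynomials satisfy a banded triangular recurrence that needs a bounded number of initial values. We prove that, for a suitable ordering of the vertices, this recurrence strongly amplifies errors only at indices where the potentials are negligible. Truncating it there gives all potentials up to degree $p$ to accuracy $\varepsilon$, using $O(1)$ operations per potential and $O(\log(p/\varepsilon))$ bits of precision. The constants are uniform in the target point, whether it is on, near or far from the element. The same tools give the singular Galerkin integrals over two intersecting elements in optimal complexity, with round-off errors growing only polynomially in $p$.
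\end{abstract}

\section{Introduction}

Our subject is the evaluation of the {\it potentials}
\[
\int_\Omega K(t) f(t)\,\D t, \qquad K(t) = |t-x|^\alpha \quad\hbox{or}\quad K(t) = \log|t-x|,
\]
of a polynomial $f$ of high degree. Here $\Omega\subset\R^d$ is an {\it element} of dimension $m\geq 1$, by which we mean the image of a product of simplices under an injective affine map. Triangles, parallelograms, tetrahedra, prisms and boxes are all elements. The target $x\in\R^d$ and the exponent $\alpha\in\R$ are arbitrary, subject only to integrability: $x\notin\Omega$ or $\alpha>-m$. Taking $m=d$ gives Newtonian and Riesz volume potentials, and taking $m=d-1$ gives the single and double layer potentials of boundary element methods.

Many methods have been developed for the difficult case where $x$ is on or near $\Omega$; recent examples are \cite{ShenSerkh,JiangZhu,Anderson,HuHeSun}, some of which also treat curved elements. On flat elements Newtonian potentials can be found exactly, usually by working with monomials \cite{Wilton,Newman,Kirchhart,Kaneko}. For instance, Kaneko, Gumerov and Duraiswami \cite{Kaneko} obtain the $O(p^2)$ Laplace layer potentials of degree at most $p$ on a triangle in $O(p^3)$ operations. Passing from monomials to an orthonormal basis is, however, exponentially ill-conditioned in $p$. Olver \cite{Olver} worked with an orthogonal basis directly, and computed the logarithmic potentials of Legendre polynomials on a square in the plane with $O(1)$ operations each. He conjectured that the underlying structure extends to triangles, higher dimensions and power laws. He also found that the round-off error of his recurrence grows exponentially with $p$, even for $x$ inside the square, and expected that the stable alternatives he suggested would be considerably slower. Exponential growth forces the number of digits to be proportional to $p$, as it does for the related recurrences in \cite{PuFasondini}. For three-term recurrences in one variable there are classical remedies \cite{Gautschi}. In several variables we know of no earlier method that has bounded cost per potential and provably avoids this loss.

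We give such a method for every element, kernel and target above. Let $P_k$, $k\in\Lambda_p$, be the standard orthonormal polynomials on $\Omega$ of degree at most $p$ in each simplex factor. They are tensor products of Legendre polynomials on a box and Proriol--Koornwinder--Dubiner polynomials on a simplex, and their number is of order $p^m$. In Theorem~\ref{Theorem:main} we compute numbers $\hat\mu_k$ satisfying
\[
\Big|\hat\mu_k - \int_\Omega K P_k\,\D t\Big| \leq \varepsilon M_\Omega \qquad\hbox{for all } k\in\Lambda_p,
\]
where $M_\Omega$ is the integral of $K$ over $\Omega$ (of $1+|K|$ for the logarithm), using
\[
Cp^m \hbox{ floating point operations with } C\log(p/\varepsilon) \hbox{ bits of precision.}
\]
The constant $C$ is independent of $p$, $\varepsilon$ and $x$. The only transcendental input is a bounded number of low degree initial values. On a simplex the basis $P_k$ depends on an ordering of the vertices, which we choose according to $x$. This has no effect on the cost of evaluating the potential of a given density (Corollary~\ref{Corollary:density}), and on a box it changes only signs.

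The recurrence that we use is itself exponentially unstable. The point is that its instability is matched by decay of the solution. There are explicit rates $\omega_i(x)\geq0$ and partial degrees $n_i(k)$ such that, up to algebraic factors,
\begin{align*}
\hbox{amplification of errors at index } k &\;\lesssim\; \exp\Big(C\sum_i n_i(k)\,\omega_i\Big),\\
\hbox{size of the potential of } P_k &\;\lesssim\; \exp\Big(-c\max_i n_i(k)\,\omega_i\Big).
\end{align*}
Since the {\it same} rates appear in both bounds, every potential that exceeds the tolerance is reached before errors have grown by more than a power of $p/\varepsilon$.

Several ingredients come from earlier work. Euler's identity has long been used to reduce integrals of homogeneous functions to the boundary \cite{RosenCormack,Lasserre,LenoirSalles}. On the faces, where $K$ is not homogeneous, we use a second order operator known in probability as a Stein operator for the multivariate Student distribution \cite[Section 5.4]{Mijoule}. Obtaining banded matrices by changing the weight is the device behind sparse spectral methods \cite{OlverTownsendVasil}, and the correspondence between polynomials on simplices and spherical harmonics is classical \cite{DunklXu}.

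The remaining sections proceed in this order:

\noindent{\it Section~\ref{Section:polynomials}}: We fix the bases and show that differentiation, and the passage from a facet to an element, are described by banded triangular matrices.

\noindent{\it Section~\ref{Section:recurrences}}: We derive a recurrence that determines the potentials on a face from those on its facets. In exact arithmetic it already has optimal complexity.

\noindent{\it Section~\ref{Section:growth}}: We prove the matching bounds on amplification and decay.

\noindent{\it Section~\ref{Section:computation}}: We truncate the recurrence and bound its error in floating point arithmetic.

\noindent{\it Section~\ref{Section:Galerkin}}: We treat double integrals over two intersecting elements.

\noindent{\it Section~\ref{Section:conclusion}}: We discuss the limitations of the results and what remains open.

\begin{remark}
We scale $\Omega$ to have diameter $1$. Until Section~\ref{Section:Galerkin}, the letters $C$ and $c$ denote positive constants, changing from line to line, that depend only on $d$, $\alpha$ and a bound for the condition number of the affine map defining $\Omega$. They are therefore uniform over a shape-regular mesh. We always take $p\geq1$, write $\|f\|_F := \max_F|f|$, and use the $\infty$-norm for vectors and matrices.
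\end{remark}

\section{Orthogonal polynomials on elements}\label{Section:polynomials}

\subsection{Bases and degree constraints}

Let $F$ be a simplex of dimension $m_F$ with ordered vertices $v_0,\ldots,v_{m_F}$ and barycentric coordinates $\lambda_0,\ldots,\lambda_{m_F}$. We use $\lambda=(\lambda_1,\ldots,\lambda_{m_F})$ as independent variables and write $\partial_i = \partial/\partial\lambda_i$. For a multi-index $k=(k_1,\ldots,k_{m_F})$ define
\[
\sigma_i := \lambda_0+\cdots+\lambda_i = 1-\sum_{j>i}\lambda_j,\qquad \eta_i := {\lambda_i\over\sigma_i},\qquad n_i(k) := k_1+\cdots+k_i.
\]
The collapsed coordinates $\eta_1,\ldots,\eta_{m_F}$ range over a unit cube, with $\sigma_i=\prod_{j>i}(1-\eta_j)$ and $\D\lambda=\prod_i(1-\eta_i)^{i-1}\D\eta$. By a {\it weight} we mean a product $w$ of a bounded number of the functions $\lambda_i$ and $\sigma_i$. Then $w\,\D\lambda=\prod_i\eta_i^{a_i}(1-\eta_i)^{b_i}\D\eta$ for some integers $a_i,b_i\geq0$. In terms of Jacobi polynomials, set
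\begin{equation}\label{eq:basis}
P_k^w := c_k\prod_i \sigma_i^{k_i}\,P_{k_i}^{(b_i+2n_{i-1}(k),\,a_i)}(2\eta_i-1),
\end{equation}
where $c_k>0$ gives $P_k^w$ unit norm in $L^2(w\,\D\lambda)$; compare \cite{DunklXu}.

If the element $F$ has several simplex factors, we order the vertices of each and list their independent variables one factor after another. The quantities $\sigma_i$, $\eta_i$ and $n_i$ are formed within the factor containing the $i$th variable, and weights and bases are products over the factors. Every face of an element is an element and inherits the orderings. A vertex has the single basis function $1$. We mostly need two bases,
\[
P_k := P_k^1 \qquad\hbox{and}\qquad Q_k := P_k^{w_F},
\]
where $w_F$ is the product of the squares of all barycentric coordinates of $F$.

For a vector $N$ of non-negative integers define
\[
\Lambda(N) := \{k : n_i(k)\leq N_i \hbox{ for all } i\},\qquad V(N) := {\rm span}\{\lambda^k : k\in\Lambda(N)\}.
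\]
Thus $V(N)$ is defined by bounds on the total degree in certain groups of variables. It is invariant under differentiation, translation and dilation. We write $\Lambda_p$ and $V_p$ when all $N_i=p$. We write $l\preceq k$ if $n_i(l)\leq n_i(k)$ for all $i$, and note that this implies that $l$ does not come after $k$ in lexicographic order. The total degree is $|k| := \sum_i k_i$.

\begin{proposition}\label{Proposition:basis}
For any weight $w$, the polynomials $P^w_k$ with $k\in\Lambda(N)$ form an orthonormal basis of $V(N)$. On $V_p$, differentiation has norm at most $Cp^2$ with respect to $\|\cdot\|_F$. Moreover, $\|f\|_F$ and the largest modulus of a coefficient of $f\in V_p$ in this basis agree up to a factor $Cp^C$.
\end{proposition}

\begin{proof}
Since $\prod_i\sigma_i^{k_i}=\prod_i(1-\eta_i)^{n_{i-1}(k)}$, the inner product of $P^w_k$ and $P^w_l$ is a product of integrals over the $\eta_i$. The integral belonging to the first $i$ with $k_i\neq l_i$ vanishes. The $i$th factor of \eqref{eq:basis} is a polynomial of degree $k_i$ involving only the $\lambda_j$ with $j\geq i$, so $P^w_k\in V(n(k))$. Counting dimensions gives the first claim.

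The second claim is Markov's inequality for a convex body \cite{Wilhelmsen}. It implies that $|f|\geq\|f\|_F/2$ on some ball in $F$ of radius $cp^{-2}$ lying at distance at least $cp^{-2}$ from the boundary. On this ball $w\geq cp^{-C}$. Hence $\|f\|_F$ and the norm in $L^2(w\,\D\lambda)$ agree up to $Cp^C$, and Parseval's identity completes the proof.
\end{proof}

In particular, $P_k^w$ is orthogonal to $V(N)$ whenever $k\notin\Lambda(N)$. It is therefore orthogonal to $\lambda^l$ unless $k\preceq l$, and so to all polynomials of total degree less than $|k|$.

\subsection{Banded triangular matrices}

We call a matrix indexed by multi-indices {\it banded triangular} if its $(k,l)$ entry vanishes unless
\[
0\leq n_i(k)-n_i(l)\leq C \qquad\hbox{for all } i.
\]
Multiplication by such a matrix, and forward substitution in lexicographic order, take $O(1)$ operations per row. The rows in $\Lambda(N)$ involve only columns in $\Lambda(N)$.

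\begin{proposition}\label{Proposition:banded}
Let $D$ be a linear combination of operators $\lambda^\beta\partial^\gamma$ with $|\gamma|\leq2$ and $\beta\leq\gamma$ componentwise. Then the matrix $[D]$ defined by
\[
DP_k=\sum_l [D]_{kl}\,Q_l
\]
is banded triangular.
\end{proposition}

\begin{proof}
The operator $D$ preserves each $V(N)$, so $[D]_{kl}=0$ unless $l\preceq k$. As $w_F$ vanishes to second order on the boundary, integration by parts gives
\[
[D]_{kl}=\int P_k\,D^*(w_FQ_l)\,\D\lambda,
\]
where $D^*$ is the formal adjoint. It also preserves each $V(N)$, so the integral vanishes unless $n_i(k)\leq n_i(l)+\deg w_F$ for all $i$.
\end{proof}

Restriction to a facet of a simplex is in general a dense operation in these bases. Its transpose, which is what we need, can nonetheless be applied by a sparse solve.

\begin{lemma}\label{Lemma:lift}
Let $G$ be a facet of $F$, with unweighted basis $P^G_k$, and let $\phi$ be a linear functional on the polynomials on $G$. The numbers $\phi(Q_l|_G)$, $l\in\Lambda_p$, solve a banded triangular system in which each entry of the right-hand side is $0$ or one of the numbers $\phi(P_k^G)$. The matrix and its inverse have norm at most $Cp^C$.
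\end{lemma}

\begin{proof}
Exchanging $v_0$ and $v_1$ in a factor only changes the signs of some $Q_l$, because $a_1=b_1$ for the weight $w_F$. It does not change the ordering induced on the facet $\lambda_0=0$. We may therefore assume that $G=\{\lambda_j=0\}$ for an independent variable $\lambda_j$. Identify the multi-indices of $G$ with those of $F$ that have $k_j=0$. This respects $\preceq$ and $\Lambda_p$.

The collapsed coordinates of $G$ are the $\eta_i$ with $i\neq j$. Within a factor, the weight $w_F$ has exponents $a_i=2$ and $b_i=3i-1$. It follows from \eqref{eq:basis} that
\[
Q_l|_G = r_l\,P_l^{w}\quad\hbox{when } l_j=0,\qquad\hbox{where } w := w_G\,\sigma_j^3|_G
\]
is a weight on $G$, and $r_l^{-2}=\int_0^1\eta^2(1-\eta)^{b_j+2n_j(l)}\D\eta$. Thus $1\leq r_l\leq Cp^C$. The map $Q_l|_G\mapsto Q_l$, $l_j=0$, therefore defines an extension operator $\cal E$ from $G$ to $F$, whose norm on $V_p$ is at most $Cp^C$ by Proposition~\ref{Proposition:basis}. With $e_j$ the $j$th unit multi-index, put
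\[
\Phi_k := \begin{cases} {\cal E}P_k^G & k_j=0,\\ \lambda_jQ_{k-e_j} & k_j>0.\end{cases}
\]
Then $\phi(\Phi_k|_G)$ equals $\phi(P^G_k)$ in the first case and $0$ in the second. Expanding $\Phi_k$ in the basis $Q_l$ gives the system, and its matrix has norm at most $Cp^C$.

If $k_j=0$, the coefficient of $Q_l$ in $\Phi_k$ is $r_l^{-1}\int P^G_kP_l^ww\,\D\lambda$ for $l_j=0$, and zero otherwise. This vanishes unless $n_i(l)\leq n_i(k)\leq n_i(l)+\deg w$ for all $i$. If $k_j>0$, the coefficient is $\int\lambda_jQ_{k-e_j}Q_lw_F\,\D\lambda$, which vanishes unless $l\preceq k\preceq l+2e_j$. So the matrix is banded triangular.

To bound the inverse we expand an arbitrary $f\in V_p$ in the $\Phi_k$. The polynomial $g=f-{\cal E}(f|_G)$ vanishes on $G$, so $g=\lambda_jq$, and $\|q\|_F\leq\|\partial_jg\|_F\leq Cp^C\|f\|_F$ by the mean value theorem. The monomials of $q$ have indices in $\{l: l+e_j\in\Lambda_p\}$, a set of the form $\Lambda(N)$. Expanding $f|_G$ in the $P_k^G$ and $q$ in the $Q_l$ thus writes $f$ as a combination of the $\Phi_k$, $k\in\Lambda_p$, with coefficients at most $Cp^C\|f\|_F$.
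\end{proof}

\begin{remark}
The entries of $[\lambda^\beta\partial^\gamma]$ and of the matrices in Lemma~\ref{Lemma:lift} depend only on their indices and on the dimensions of the factors. They are independent of the target, the kernel and the positions of the vertices. We regard them as tabulated, like the coefficients of a three-term recurrence.
\end{remark}

\section{Recurrences for potentials on faces}\label{Section:recurrences}

We treat both kernels together by setting $\chi=0$ for the power law, and $\alpha=0$, $\chi=1$ for the logarithm. Then
\begin{equation}\label{eq:gradK}
\nabla K(t)=(\alpha K(t)+\chi)\,{t-x\over|t-x|^2}.
\end{equation}
For a face $F$ of $\Omega$, let $x_F$ be the orthogonal projection of $x$ onto the affine hull of $F$, and let $h_F:=|x-x_F|$. If $G$ is a facet of $F$, let $\bfn$ be its outward unit normal within that affine hull. The number $s_{FG}:=(t-x_F)\cdot\bfn$ is the same for all $t\in G$, and
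\begin{equation}\label{eq:pythagoras}
h_G^2=h_F^2+s_{FG}^2.
\end{equation}
Call $F$ {\it active} if $F=\Omega$ or $h_F>0$. On an active face $K$ is integrable, and we define
\[
\mu_F(f):=\int_F K(t)f(t)\,\D t,
\]
which for a vertex means evaluation. With $\nabla_F$ and $\Delta_F$ the gradient and Laplacian along $F$, and $\alpha_F:=\alpha+m_F$, put
\begin{gather*}
E_F:=(t-x_F)\cdot\nabla_F,\qquad L_F:=h_F^2\Delta_F+E_F(E_F+\alpha_F),\\
D_{FG}:=h_F^2\,\bfn\cdot\nabla_F+s_{FG}E_F.
\end{gather*}
All three operators are of the type considered in Proposition~\ref{Proposition:banded}.

\begin{proposition}\label{Proposition:Green}
If $F$ is active and $m_F\geq1$, then for every polynomial $q$
\[
\mu_F(L_Fq)=\sum_G\mu_G(D_{FG}q)-\chi\int_FE_Fq\,\D t,
\]
where the sum is over the active facets of $F$.
\end{proposition}

\begin{proof}
Consider the vector field $J=h_F^2\nabla_Fq+(t-x_F)E_Fq$ on $F$. It satisfies
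\[
\nabla_F\cdot J=h_F^2\Delta_Fq+(E_F+m_F)E_Fq,\qquad (t-x_F)\cdot J=|t-x|^2E_Fq.
\]
Together with \eqref{eq:gradK} these give $\nabla_F\cdot(KJ)=KL_Fq+\chi E_Fq$. On a facet $G$ we have $\bfn\cdot J=D_{FG}q$, which vanishes when $h_G=0$ by \eqref{eq:pythagoras}. If $x\notin F$, the divergence theorem now gives the result. If $x\in F$, then $F=\Omega$, $h_F=0$ and $J=O(|t-x|^2)$. We then remove a small ball about $x$, and the flux through its boundary tends to zero with the radius because $\alpha>-m$.
\end{proof}

The identity involves a single kernel, and $L_F$ acts on the leading monomial as multiplication by a number. These two features make it a recurrence with one unknown per potential. Let $\nu$ be the least positive integer with
\[
\nu+1+\alpha>0.
\]
The {\it initial values} are the numbers $\mu_F(P_k)$ with $F$ active and $|k|<\nu$, where $P_k$ is the basis of $F$. There are at most $C$ of them.

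\begin{theorem}\label{Theorem:recurrence}
Let $F$ be active with $m_F\geq1$. Using the basis $Q_l$ of $F$, define vectors by $U^F_l:=\mu_F(Q_l)$, $U_l^G:=\mu_G(Q_l)$ for each active facet $G$, and $W_l:=\int_FQ_l\,\D t$. Then
\begin{equation}\label{eq:recurrence}
\begin{aligned}
([I]U^F)_k&=\mu_F(P_k), &&|k|<\nu,\\
([L_F]U^F)_k&=\sum_G([D_{FG}]U^G)_k-\chi([E_F]W)_k,\qquad &&|k|\geq\nu.
\end{aligned}
\end{equation}
This is a banded triangular system for $U^F$ with non-zero diagonal. The potentials are recovered as $\mu_F(P_k)=([I]U^F)_k$ for all $k$.
\end{theorem}

\begin{proof}
The equations follow from the definition of $[I]$ and from Proposition~\ref{Proposition:Green} with $q=P_k$. The system is banded triangular by Proposition~\ref{Proposition:banded}, and $[I]_{kk}\neq0$ since $[I]$ is a triangular change of basis. The polynomial $L_FP_k-|k|(|k|+\alpha_F)P_k$ contains only monomials $\lambda^l$ with $l\preceq k$ and $l\neq k$, so it is orthogonal to $Q_k$ with respect to $w_F$. Hence $[L_F]_{kk}=|k|(|k|+\alpha_F)[I]_{kk}$, which is non-zero for $|k|\geq\nu$.
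\end{proof}

\begin{corollary}\label{Corollary:exact}
For any ordering of the vertices, the potentials $\mu_\Omega(P_k)$, $k\in\Lambda_p$, are determined exactly from the initial values by $Cp^m$ arithmetic operations.
\end{corollary}

\begin{proof}
Treat the active faces in order of increasing dimension. Lemma~\ref{Lemma:lift} produces $U^G$ from the potentials on $G$. The vector $W$ solves the banded triangular system
\begin{equation}\label{eq:W}
([I]W)_k=\int_FP_k\,\D t,
\end{equation}
whose right-hand side vanishes for $k\neq0$. Then Theorem~\ref{Theorem:recurrence} applies.
\end{proof}

\begin{remark}
If $\alpha>-2$ then $\nu=1$, so the only initial values are the potentials of a constant density on each active face. For the Newtonian kernels in two and three dimensions these are classical combinations of logarithms and arctangents \cite{Wilton}. For general $\alpha$ we count each initial value as one evaluation of a special function.
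\end{remark}

\section{Growth of errors and decay of potentials}\label{Section:growth}

\subsection{Ordering the vertices}

Let $y^\Omega$ be the point of $\Omega$ nearest to $x$. In each factor, choose $v_0$ to be a vertex at which $y^\Omega$ has its largest barycentric coordinate, and list the other vertices in order of increasing coordinate. We call this ordering {\it adapted to $x$}, and use it in this section and the next.

For a face $F$, define $y=y^F\in F$ as follows. In each factor, take the coordinates of $y^\Omega$ at the vertices missing from $F$ and add them to the coordinate at the first vertex of $F$. In each factor of $F$ the barycentric coordinates of $y$ then satisfy
\begin{equation}\label{eq:sorted}
y_0\geq{1\over d+1},\qquad y_1\leq y_2\leq\cdots.
\end{equation}
Each coordinate that was moved is at most $C\dist(y^\Omega,F)$, and $\dist(y^\Omega,F)\leq2\dist(x,F)$. Hence $\delta:=|x-y|$ satisfies
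\begin{equation}\label{eq:delta}
\dist(x,F)\leq\delta\leq C\dist(x,F),\qquad h_F^2+|x_F-y|^2=\delta^2.
\end{equation}
To each independent variable $\lambda_i$ of $F$ we attach the {\it rate}
\[
\omega_i:=\log\Big(1+{\delta\over\sqrt{y_i+\delta}}\Big),
\]
with $\omega_i:=0$ if $\delta=0$. For small $\delta$ it varies from order $\delta$, when $y$ is far from the facet $\lambda_i=0$, to order $\sqrt\delta$, when $y$ is on that facet. This anisotropy is why we truncate to the spaces $V(N)$ and not by total degree.

Finally, put $K^\sharp:=\chi+|K|$ and $M_F:=\int_FK^\sharp\,\D t$. When $|t-x|$ changes by a bounded factor, so does $K^\sharp(t)$. For the rest of this section $F$ is a fixed active face with $m_F\geq1$.

\subsection{Decay of the potentials}

\begin{theorem}\label{Theorem:decay}
For every $k\in\Lambda_p$ and every $i$,
\[
|\mu_F(P_k)|\leq Cp^C\,\E^{-c\,n_i(k)\,\omega_i}\,M_F.
\]
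\end{theorem}

\begin{proof}
If $\delta=0$ this follows from $\|P_k\|_F\leq Cp^C$, so let $\delta>0$. To simplify notation suppose that $\lambda_i$ belongs to the first factor, and put $n=n_i(k)$. Freeze all independent variables except $\lambda_1,\ldots,\lambda_i$. This also freezes $\sigma=\sigma_i$, and leaves the slice $\lambda_0+\cdots+\lambda_i=\sigma$. By \eqref{eq:basis}, $P_k$ restricts to a multiple of an unweighted basis polynomial of the slice of total degree $n$. It is thus orthogonal there to all polynomials of lower degree.

Parametrise the slice by the unit sphere $S^{2i+1}\subset(\R^2)^{i+1}$ through
\[
\lambda_j=\sigma\,\xi_j\cdot\xi_j,\qquad \xi=(\xi_0,\ldots,\xi_i),\quad\xi_j\in\R^2.
\]
This map takes the uniform measure on the sphere to the uniform measure on the slice. Let $Y$ and $g$ be the pullbacks of $P_k$ and $K$. Averaging a polynomial in $\xi$ of degree less than $2n$ over rotations of the $i+1$ planes gives a polynomial in $\lambda$ of degree less than $n$. So $Y$, which has degree at most $2n$, is orthogonal to all polynomials of degree less than $2n$. That is, $Y$ is a spherical harmonic of degree $2n$.

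Let $(\xi,\xi')$ be a uniformly distributed orthonormal pair and $\xi(\theta):=\xi\cos\theta+\xi'\sin\theta$. By the Funk--Hecke mean value formula \cite{DunklXu}, the average of $Y(\xi(\theta))$ over $\xi'$ is $Z(\cos\theta)Y(\xi)$, where $Z:=C^{(i)}_{2n}/C^{(i)}_{2n}(1)$ is a normalised ultraspherical polynomial. The distribution of $(\xi,\xi(\theta))$ is symmetric, so for real $\theta$
\begin{equation}\label{eq:FunkHecke}
Z(\cos\theta)\avg\big(g(\xi)Y(\xi)\big)=\avg\big(g(\xi(\theta))Y(\xi)\big).
\end{equation}

We continue this identity to the strip $|{\rm Im}\,\theta|\leq\tau$, where $\sinh\tau=c_0\delta/\sqrt{y_i+\delta}$ and $c_0\leq1$ is a small constant. Let $t\in F$ be the point corresponding to $\xi({\rm Re}\,\theta)$, let $\lambda_j$ be its coordinates, and put $\rho=|t-x|$. By \eqref{eq:delta} we have $\delta\leq C\rho$, hence $|t-y|\leq C\rho$, and then \eqref{eq:sorted} gives $\lambda_j\leq y_i+C\rho$ for $1\leq j\leq i$. Rotate the pair so that ${\rm Re}\,\theta=0$, and write $s=\sinh|{\rm Im}\,\theta|$. Passing from ${\rm Re}\,\theta$ to $\theta$ changes $\lambda_j$ by
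\[
\sigma\Big((|\xi_j|^2-|\xi_j'|^2)s^2\pm2\I\,(\xi_j\cdot\xi_j')\,s\sqrt{1+s^2}\Big).
\]
For $1\leq j\leq i$ the modulus of this change is at most
\[
3s^2+2s\sqrt{\lambda_j}\leq3c_0^2\delta+2c_0\big(\delta+\sqrt{C\rho\delta}\big)\leq Cc_0\rho.
\]
Fix $c_0$ so that the resulting complex displacement of $t$ has length at most $\rho/4$. Then $(t-x)\cdot(t-x)$ stays within $9\rho^2/16$ of $\rho^2$, and so in the right half-plane. Therefore $g(\xi(\theta))$ is analytic on the strip, with modulus at most $CK^\sharp(t)$. Setting $\theta=\I\tau$ in \eqref{eq:FunkHecke} and integrating over the frozen variables gives
\[
Z(\cosh\tau)\,|\mu_F(P_k)|\leq C\|P_k\|_FM_F.
\]
By \cite[18.5.11]{DLMF}, $C_{2n}^{(i)}(\cosh\tau)$ is a sum of exponentials with positive coefficients, in which $\E^{2n\tau}$ has coefficient $(i)_{2n}/(2n)!\geq1$. Also $C_{2n}^{(i)}(1)\leq(2n+1)^{2i-1}$. The result follows since $\tau\geq\log(1+\sinh\tau)\geq c_0\omega_i$.
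\end{proof}

\subsection{Growth of errors}

We first show that the same rates control the size of polynomials in a complex neighbourhood of $y$ large enough to contain $x_F$.

\begin{lemma}\label{Lemma:growth}
For each $\kappa\geq1$ there is a constant $C_\kappa$ with the following property. If $f\in V(N)$, and $z$ lies in the complexified affine hull of $F$ with $|z-y|\leq\kappa\delta$, then
\[
|f(z)|\leq\exp\Big(C_\kappa\sum_iN_i\omega_i\Big)\|f\|_F.
\]
\end{lemma}

\begin{proof}
We may assume $\delta>0$. By \eqref{eq:sorted}, $F$ contains the box given by $0\leq\lambda_i\leq y_i+1/(d(d+1))$. Map its $i$th side affinely onto $[-1,1]$. Then $y_i$ goes to a point $s$ with $1\pm s\geq cy_i$, and $\lambda_i(z)$ goes to $s+e$ with $|e|\leq C\kappa\delta$. Let $\rho_i\geq1$ be the parameter of the Bernstein ellipse through $s+e$, so that
\[
\rho_i+\rho_i^{-1}=|1+s+e|+|1-s-e|.
\]
For $a\geq0$ and complex $e\neq0$ we have
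\[
|a+e|-(a+{\rm Re}\,e)\leq{6|e|^2\over a+|e|},
\]
because the left side is at most $2|e|$ always, and at most $|e|^2/a$ when $|e|\leq a/2$. Applying this to both terms gives
\[
\big(\rho_i^{1/2}-\rho_i^{-1/2}\big)^2\leq{C_\kappa\delta^2\over y_i+\delta}.
\]
After enlarging $C_\kappa$ it follows that $\log\rho_i\leq C_\kappa\omega_i$. By Bernstein's inequality, a polynomial of degree $n$ that is bounded by $1$ on $[-1,1]$ is bounded by $\rho^n$ on the ellipse with parameter $\rho$. Since $f$ has degree at most $N_i$ in $\lambda_i$, we obtain the result by applying this in each variable in turn.
\end{proof}

Next we invert $L_F$ up to terms of low degree. The inverse depends only on the values of a polynomial in the convex hull of $F$ and a complex ball of radius $C\delta$ about $x_F$, where Lemma~\ref{Lemma:growth} controls them.

\begin{proposition}\label{Proposition:inverse}
Let $N_i\leq p$ for all $i$. For each $f\in V(N)$ there is $q\in V(N)$ such that $f-L_Fq$ has total degree less than $\nu$ and
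\[
\|q\|_F\leq Cp^{2\nu}\exp\Big(C\sum_iN_i\omega_i\Big)\|f\|_F.
\]
\end{proposition}

\begin{proof}
Use orthonormal coordinates on the affine hull of $F$ with origin $x_F$, and write $h=h_F$ and $\Delta=\Delta_F$. Assume $\|f\|_F=1$. A subscript $n$ will denote the homogeneous part of degree $n$. Define the finite sum
\[
q:=\sum_{j\geq0}(-h^2)^j\sum_{n\geq\nu}{(\Delta^jf)_n\over\pi_j(n)},\qquad \pi_j(n):=\prod_{i=0}^j(n+2i)(n+2i+\alpha_F).
\]
The invariance properties of $V(N)$ show that $q\in V(N)$. For $n\geq\nu$, the sum defining $(L_Fq)_n=n(n+\alpha_F)q_n+h^2\Delta q_{n+2}$ telescopes to $f_n$. It remains to bound $q$.

{\it An integral representation.} Put $\beta=\min(0,\alpha_F)$, so that $\nu+\beta>0$, and fix $0<\theta\leq1$ with $\theta<\nu+\beta$. The function $1/\pi_j$ is the Laplace transform of the convolution $g_j$ of the functions $\E^{-\beta_i\tau}$ on $\tau\geq0$, for $0\leq i\leq2j+1$, where
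\[
(\beta_0,\beta_1,\beta_2,\beta_3,\ldots)=(0,\ \alpha_F,\ 2,\ 2+\alpha_F,\ldots).
\]
We have $\beta_i\geq\beta+(i-1)\theta$. Replacing each $\beta_i$ by this lower bound can only increase the convolution, and makes it explicit. With $r=\E^{-\tau}$ we obtain
\begin{equation}\label{eq:gj}
0\leq g_j\leq r^{\beta-\theta}\,{(1-r^\theta)^{2j+1}\over\theta^{2j+1}(2j+1)!}\leq r^{\beta-\theta}\,{(1-r)^{2j+1}\over\theta^{2j+1}(2j+1)!}.
\end{equation}
Fix $t\in F$. Let $\varphi_j(r):=h^{2j}(\Delta^jf)(rt)$, and let $\varphi_j^*$ be this polynomial in $r$ with its terms of degree less than $\nu$ removed. Since $\int_0^1r^ng_j\,\D r/r=1/\pi_j(n)$ for $n\geq\nu$,
\begin{equation}\label{eq:qintegral}
q(t)=\sum_{j\geq0}(-1)^j\int_0^1\varphi_j^*(r)\,g_j\,{\D r\over r}.
\end{equation}

{\it A bound on the integrand.} Put $\kappa=\sqrt{8m_F}/\theta$ and $\Gamma=\exp(C_{\kappa+1}\sum_iN_i\omega_i)$. For $0\leq r<1$, the polynomial $z\mapsto f(rt+(1-r)z)$ belongs to $V(N)$, and it is bounded by $1$ on $F$ by convexity. By Lemma~\ref{Lemma:growth} and \eqref{eq:delta}, it is bounded by $\Gamma$ for complex $|z|\leq\kappa\delta$. In other words, $|f|\leq\Gamma$ on the complex ball of radius $(1-r)\kappa\delta$ about $rt$.

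The average of $(e\cdot\nabla)^{2j}$ over real unit vectors $e$ is $\avg(e_1^{2j})\Delta^j$, and $\avg(e_1^{2j})\geq m_F^{-j}$ by Jensen's inequality. Cauchy's estimate in each direction $e$, together with $h\leq\delta$, therefore gives
\[
|\varphi_j(r)|\leq\Gamma\,(2j)!\,\Big({m_F\over\kappa^2}\Big)^j(1-r)^{-2j}.
\]
This also holds when $\delta=0$, as then $\varphi_j=0$ for $j\geq1$. The degree of $\varphi_j$ is at most $Cp$. By Markov's inequality its derivatives up to order $\nu$ are bounded on $[0,1/2]$ by $Cp^{2\nu}\Gamma(2j)!(4m_F/\kappa^2)^j$. Using Taylor's theorem for $r\leq1/2$, and bounding the removed terms separately for $r>1/2$, we find
\[
|\varphi^*_j(r)|\leq Cp^{2\nu}\,\Gamma\,(2j)!\,\Big({4m_F\over\kappa^2}\Big)^j\,r^\nu(1-r)^{-2j},\qquad0\leq r<1.
\]
Insert this and \eqref{eq:gj} into \eqref{eq:qintegral}. Since $4m_F/(\kappa\theta)^2=1/2$, we get
\[
|q(t)|\leq Cp^{2\nu}\,\Gamma\sum_{j\geq0}2^{-j}\int_0^1r^{\nu+\beta-\theta-1}\,\D r\leq Cp^{2\nu}\,\Gamma.
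\]
\end{proof}

\begin{theorem}\label{Theorem:condition}
Let $N_i\leq p$ for all $i$, and let $T$ be the matrix of \eqref{eq:recurrence} restricted to $\Lambda(N)$. Then
\[
\|T\|+\|T^{-1}\|\leq Cp^C(1+\delta)^2\exp\Big(C\sum_iN_i\omega_i\Big).
\]
\end{theorem}

\begin{proof}
The coefficients of $L_F$ are at most $C(1+\delta)^2$, so its norm on $V_p$ is at most $Cp^C(1+\delta)^2$. Define $\cal T$ on $V(N)$ by ${\cal T}P_k=P_k$ for $|k|<\nu$ and ${\cal T}P_k=L_FP_k$ otherwise. The $k$th row of $T$ lists the coefficients of ${\cal T}P_k$ in the basis $Q_l$. By Proposition~\ref{Proposition:basis} it therefore suffices to bound $\cal T$ and ${\cal T}^{-1}$ in $\|\cdot\|_F$, and the bound for $\cal T$ is immediate.

Given $f\in V(N)$, take $q$ from Proposition~\ref{Proposition:inverse}. Let $\tilde q$ be $q$ with its components along the $P_k$ with $|k|<\nu$ removed. Since $L_F$ does not raise the degree, $f-L_F\tilde q$ still has degree less than $\nu$, and so it is fixed by $\cal T$. Hence ${\cal T}^{-1}f=\tilde q+f-L_F\tilde q$, which satisfies the required bound.
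\end{proof}

\section{Computation via truncated recurrences}\label{Section:computation}

Algorithm~\ref{Algorithm:potentials} runs the recurrence on each face only as far as Theorem~\ref{Theorem:decay} requires. Its argument $X$ is the reciprocal of the tolerance. The constants $A$ and $B$ are fixed in the proof of Theorem~\ref{Theorem:main}.

\begin{algorithm}
\caption{${\tt Potentials}(F,X)$: approximating $\mu_F(P_k)$, $k\in\Lambda_p$, on an active face $F$}
\label{Algorithm:potentials}
\begin{algorithmic}[1]
\State If $F$ is a vertex, return its initial value.
\State Set $N_i=\min(p,\lfloor A\log X/\omega_i\rfloor)$ using the rates of $F$, with $N_i=p$ if $\omega_i=0$.
\State If all $N_i=0$, return the initial value for $k=0$ and zero for every other $k$.
\For{each active facet $G$ of $F$}
\State Call ${\tt Potentials}(G,X^B)$, and compute $U^G$ from the result by Lemma~\ref{Lemma:lift}.
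\EndFor
\State If $\chi=1$, compute $W$ from \eqref{eq:W}.
\State Solve \eqref{eq:recurrence} for $U^F_k$, $k\in\Lambda(N)$, by forward substitution.
\State \Return $([I]U^F)_k$ for $k\in\Lambda(N)$, and zero for $k\in\Lambda_p\setminus\Lambda(N)$.
\end{algorithmic}
\end{algorithm}

We use the standard model of floating point arithmetic, in which each operation has relative error at most $u$ and there is no overflow or underflow. The ordering, the active faces and the integers $N_i$ are found by a geometric calculation of bounded size, which we take to be exact. The remaining data are needed only to working precision. Namely, we allow an error $uM_F$ in each initial value on $F$. We also allow a relative error $u$ in the tabulated matrix entries, in the right-hand side of \eqref{eq:W}, and in the boundedly many coefficients that express $L_F$, $D_{FG}$ and $E_F$ in terms of the $\lambda^\beta\partial^\gamma$.

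Forward substitution is backward stable: the computed solution solves a system whose entries have been changed by relative amounts $O(nu)$, where $n$ bounds the number of non-zero entries in a row \cite[Section 8.1]{Higham}. We use this in the following form. Suppose that $TU=R$ is banded triangular with $\|T\|,\|T^{-1}\|\leq Y$, and that we are given $\hat R$ and a matrix with the same band that is within $Yu$ of $T$. The computed solution then satisfies $(T+\Delta T)\hat U=\hat R$ with $\|\Delta T\|\leq CYu$. Hence
\begin{equation}\label{eq:substitution}
\|\hat U-U\|\leq2Y\big(\|\hat R-R\|+CYu\|U\|\big)\qquad\hbox{if } Y^2u\leq c.
\end{equation}

One more estimate is needed, because $M_G$ can be arbitrarily large compared with $M_F$ when $x$ is close to a facet $G$.

\begin{lemma}\label{Lemma:trace}
If $G$ is an active facet of an active face $F$, then on $\Lambda_p$
\[
\|[D_{FG}]\|\,M_G\leq Cp^C(1+\delta)^2M_F,
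\]
where $\delta$ belongs to $F$. The same bound, multiplied by $u$, holds with $[D_{FG}]$ replaced by the error made in forming this matrix.
\end{lemma}

\begin{proof}
By \eqref{eq:pythagoras} and \eqref{eq:delta}, $h_F$ and $|s_{FG}|$ are at most $h_G\leq1+\delta$. The coefficients of $E_F$ are at most $C(1+\delta)$. So the coefficients of $D_{FG}$ are at most $C\min(h_G,1)(1+\delta)^2$, and it suffices to prove that
\[
\min(h_G,1)\,M_G\leq CM_F.
\]
Take a vertex $v$ of $F$ outside $G$. For $t\in G$ and $0\leq s\leq\min(h_G,1)/2$, the map $(t,s)\mapsto(1-s)t+sv$ is an injection into $F$ with Jacobian at least $c$. It moves $t$ by at most $s\leq|t-x|/2$, and so changes $K^\sharp$ by a bounded factor. Integrating $K^\sharp$ over its image gives the inequality.
\end{proof}

\begin{theorem}\label{Theorem:main}
There are constants $A$, $B$ and $C$, depending only on $d$, $\alpha$ and the shape of $\Omega$, with the following property. Let $p\geq1$ and $0<\varepsilon\leq1/2$. Let $x\in\R^d$ be any point for which $K$ is integrable on $\Omega$, and use an ordering adapted to $x$. If the unit round-off satisfies
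\[
u\leq(\varepsilon/p)^C,
\]
then ${\tt Potentials}(\Omega,p/\varepsilon)$ uses at most $C$ initial values and $Cp^m$ floating point operations, and its output $\hat\mu_k$ satisfies
\[
\Big|\hat\mu_k-\int_\Omega K(t)P_k(t)\,\D t\Big|\leq\varepsilon M_\Omega\qquad\hbox{for all }k\in\Lambda_p.
\]
\end{theorem}

\begin{proof}
There are at most $C$ recursive calls, each performing at most $C$ banded multiplications and solves with at most $Cp^m$ rows. This gives the operation count. For the error we prove the following statement by induction on $m_F$:
\begin{quote}
If $X\geq2p$ and $u\leq X^{-B^{m_F}}$, then every output of ${\tt Potentials}(F,X)$ has error at most $M_F/X$.
\end{quote}
The theorem is the case $F=\Omega$, $X=p/\varepsilon$. For a vertex the statement is our assumption on the initial values, so let $m_F\geq1$. Since $X\geq2p$, any factor $Cp^C$ can be absorbed into $X^C$.

{\it The discarded entries.} If $k\in\Lambda_p\setminus\Lambda(N)$, then $N_i<n_i(k)\leq p$ for some $i$, and therefore $n_i(k)\omega_i>A\log X$. Theorem~\ref{Theorem:decay} gives $|\mu_F(P_k)|\leq X^{C-cA}M_F$. We fix $A$ so that this is at most $M_F/X$ on every face. This also settles the case where all $N_i=0$. From now on constants may depend on $A$, but not on $B$.

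{\it Conditioning of the retained system.} Suppose that some $N_i\geq1$. Then $\omega_i\leq A\log X$, and since $y_i\leq1$ we deduce that $1+\delta\leq X^C$. Moreover $\sum_iN_i\omega_i\leq m_FA\log X$. Theorem~\ref{Theorem:condition} thus yields
\[
\|T\|+\|T^{-1}\|\leq X^C.
\]
The same bound holds for $[I]$, by Proposition~\ref{Proposition:basis}, and for the matrices of Lemma~\ref{Lemma:lift}. The matrices $T$, $[I]$ and $[E_F]$ are formed with errors at most $X^Cu$. As $u\leq X^{-B}$, the estimate \eqref{eq:substitution} applies to every solve once $B$ is large enough.

{\it Propagation of errors.} Let $G$ be an active facet. Since $u\leq(X^B)^{-B^{m_G}}$, the induction hypothesis shows that the potentials on $G$ are returned with error at most $X^{-B}M_G$. Also $\|U^G\|\leq X^CM_G$, because $\|Q_l\|_F\leq X^C$. By \eqref{eq:substitution}, the computed $U^G$ has error at most $X^{C-B}M_G$. By Lemma~\ref{Lemma:trace}, the computed product $[D_{FG}]U^G$ then has error at most $X^{C-B}M_F$.

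If $\chi=1$, then $M_F$ is at least the volume of $F$. So $\|W\|\leq X^CM_F$, and the computed $[E_F]W$ has error at most $X^CuM_F$. Including the initial values, the whole right-hand side of \eqref{eq:recurrence} is obtained with error at most $X^{C-B}M_F$.

Finally, $\|U^F\|\leq X^CM_F$. One more application of \eqref{eq:substitution}, followed by multiplication by $[I]$, shows that the retained outputs have error at most $X^{C_1-B}M_F$, with $C_1$ independent of $B$. Taking $B\geq C_1+1$ on every face completes the induction.
\end{proof}

The dependence of the basis on the target disappears when we evaluate the potential of a given density.

\begin{corollary}\label{Corollary:density}
Given $f\in V_p$ and $0<\varepsilon\leq1/2$, one can store $Cp^m$ numbers, depending only on $f$, with the following property. At any target for which $K$ is integrable, $\int_\Omega Kf\,\D t$ can be computed from them and the initial values with error at most $\varepsilon M_\Omega\|f\|_\Omega$, in $Cp^m$ operations with $C\log(p/\varepsilon)$ bits of precision.
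\end{corollary}

\begin{proof}
Store the coefficients of $f$ in the basis belonging to each of the boundedly many orderings. They are at most $Cp^C\|f\|_\Omega$. Given $x$, apply Theorem~\ref{Theorem:main} with tolerance $\varepsilon/(Cp^C)$ and form the inner product with the coefficients for the adapted ordering.
\end{proof}

\begin{remark}
Suppose the hardware has unit round-off $u_0$. For $p\leq1/u_0$ and $\varepsilon=u_0$, Theorem~\ref{Theorem:main} only requires $u\leq u_0^{2C}$. In the absence of overflow and underflow, such arithmetic can be simulated with a fixed number of hardware words and operations \cite{Priest}. Full accuracy therefore costs $O(1)$ hardware operations per potential throughout this range of degrees.
\end{remark}

\begin{remark}
Up to a constant factor, the double layer kernel of a flat triangle or parallelogram in $\R^3$ is $h_\Omega|t-x|^{-3}$. For $\alpha=-3$ the quantity $h_\Omega M_\Omega$ is the solid angle that $\Omega$ subtends at $x$. Theorem~\ref{Theorem:main} thus gives these potentials with absolute error at most $2\pi\varepsilon$, however close $x$ comes to the element, its edges or its vertices.
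\end{remark}

\section{Galerkin integrals on intersecting elements}\label{Section:Galerkin}

Galerkin methods for integral equations require the double integrals
\begin{equation}\label{eq:Galerkin}
\int_\Omega\int_{\Omega'}K(t,t')\,P_k(t)\,P'_l(t')\,\D t'\,\D t,
\end{equation}
where now $K(t,t')$ is $|t-t'|^\alpha$ or $\log|t-t'|$, and $P'_l$ is the basis of a second element $\Omega'\subset\R^d$ of dimension $m'\geq1$. When the elements meet, the usual approach is to split the domain into cones and apply quadrature \cite{SauterSchwab,Chernov,Reid,Tausch}. We use the recursive splitting described by Tausch \cite{Tausch}, but carry out each radial integration for all basis functions at once by a banded solve. Here no truncation of the recurrence is needed. In this section constants depend on $\Omega$, $\Omega'$ and $\alpha$, and Gauss rules and the values of the bases at their nodes are also regarded as tabulated.

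\begin{theorem}\label{Theorem:Galerkin}
Suppose that $\Omega\cap\Omega'\neq\emptyset$ and $\alpha>\dim(\Omega\cap\Omega')-m-m'$. Fix any orderings of the vertices, and let $u\leq(2p)^{-C}$. Then all the integrals \eqref{eq:Galerkin} of degree at most $p$ in each factor can be computed in
\[
C\big(p^{m+m'}+\log^C(1/u)\big)
\]
floating point operations and kernel evaluations, with error at most $C(p\log(1/u))^Cu$.
\end{theorem}

\begin{proof}
The product $\Omega\times\Omega'$ is an element in $\R^{2d}$ with basis $P_kP'_l$, so Section~\ref{Section:polynomials} applies to it. We again write $\mu_F(f)$ for the integral of $Kf$ over a face $F=G\times G'$. Call $F$ {\it singular} if $G\cap G'\neq\emptyset$, and in that case put $\kappa(F):=m_F-\dim(G\cap G')$. For $F=\Omega\times\Omega'$ we have
\begin{equation}\label{eq:codim}
\kappa(F)\geq1,\qquad\alpha+\kappa(F)>0.
\end{equation}

Let $F$ be a singular face satisfying \eqref{eq:codim}, so that $m_F\geq1$ and $\alpha_F=\alpha+m_F>0$. Choose $z\in G\cap G'$ and put $\zeta=(z,z)\in F$. Writing $s$ for a point of $F$, let $E=(s-\zeta)\cdot\nabla_F$. The face $F$ is the union of the cones with apex $\zeta$ over its facets $H$ not containing $\zeta$. If $a_H$ is the height of such a cone, its volume element at $\zeta+r(s-\zeta)$, $s\in H$, is $a_Hr^{m_F-1}\D r\,\D s$. At that point the kernel equals $r^\alpha K(s)+\chi\log r$. Along each ray we have $\partial_r(r^{\alpha_F}q)=r^{\alpha_F-1}(E+\alpha_F)q$. Integrating in $r$, by parts for the term with $\log r$, gives
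\begin{equation}\label{eq:cone}
\mu_F\big((E+\alpha_F)q\big)=\sum_{H\not\ni\zeta}a_H\,\mu_H(q)-\chi\int_Fq\,\D s.
\end{equation}
If one of these facets $H=G_1\times G_1'$ is singular, then $G_1\cap G_1'$ is a face of $G\cap G'$ that omits $z$, and so it has smaller dimension. Thus $\kappa(H)\geq\kappa(F)$, and $H$ inherits \eqref{eq:codim}. The recursion therefore ends at non-singular faces. Working back from those, the same decomposition shows that $K$ is integrable on every face encountered, which justifies \eqref{eq:cone}.

Let $q$ run through the unweighted basis of $F$. By Proposition~\ref{Proposition:banded}, \eqref{eq:cone} becomes a banded triangular system with matrix $[E+\alpha_F]$. Its right-hand side is obtained from Lemma~\ref{Lemma:lift} and Proposition~\ref{Proposition:banded}, and multiplying its solution by $[I]$ gives the integrals over $F$. The inverse operator is
\[
(E+\alpha_F)^{-1}f(s)=\int_0^1r^{\alpha_F-1}f(\zeta+r(s-\zeta))\,\D r,
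\]
which has norm at most $1/\alpha_F$ in $\|\cdot\|_F$ because $\zeta\in F$. So all the matrices involved, and their inverses, have norm at most $Cp^C$. By \eqref{eq:substitution}, each singular face multiplies the errors from its facets by at most $Cp^C$ and adds at most $Cp^Cu$. Its cost is at most $Cp^{m_F}$ operations.

On a non-singular face, $K$ is an analytic function of the quadratic $|t-t'|^2$, whose range is a compact subinterval of $(0,\infty)$. Truncating a Chebyshev series on that interval shows that $K$ is within $u$ of a polynomial of total degree $n\leq C\log(1/u)$. The integrals against basis functions of total degree greater than $n$ are thus at most $Cu$, and we set them to zero. We compute the others with a product Gauss rule in collapsed coordinates that is exact for degree $2n$. This takes $Cn^C$ operations. Since the weights are positive, the quadrature and rounding errors together are at most $C(pn)^Cu$. The recursion visits a bounded number of faces, so the theorem follows.
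\end{proof}

For two triangles in a boundary element mesh, the cost is $O(p^4)$ for the $O(p^4)$ matrix entries, plus a term depending only on the precision. The elements need not meet in a common face.

\section{Conclusion}\label{Section:conclusion}

Logarithmic and power law potentials of orthogonal polynomials on simplices, boxes and their products can be computed at bounded cost per potential, with a precision that grows only logarithmically in the degree. This holds for volume and layer potentials in any dimension. A single algorithm covers all targets, so there is no need to switch to quadrature away from the element: the truncation simply retains fewer terms.

The results are theoretical, and we have not implemented the algorithms. The exponent $C$ in the condition $u\leq(\varepsilon/p)^C$ has not been optimised, and our proof compounds the losses from faces of successive dimensions. Finding the best truncation constants for triangles, tetrahedra and cubes would decide how many words of precision are needed in practice. It is also natural to ask whether $\log_2(1/\varepsilon)+O(\log p)$ bits suffice for a recurrence of this kind, and whether on a simplex the potentials can be produced in one fixed basis at the same cost.

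Two larger questions are left open. On a curved element the squared distance to the target is no longer quadratic in the parameters, and the Helmholtz kernel is not homogeneous, so in both cases a replacement for $L_F$ is needed. The proof of Theorem~\ref{Theorem:decay} rests on analyticity of the kernel away from the target. The main task in those settings is therefore to find a sparse recurrence whose errors grow no faster than the rates $\omega_i$ allow.

\end{document}
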